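\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{construction}[theorem]{Construction}

\newcommand\Cay{\mathrm{Cay}}
\newcommand\Z{\mathbb Z}
\newcommand\A{\mathcal A}

\begin{document}

\title[Hamilton cycles and nilpotent groups]{Hamilton cycles in Cayley graphs of nilpotent groups without small prime divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there is an absolute constant $p_0$ with the following properties. If the order of a nontrivial nilpotent group has no prime divisor below $p_0$, then its Cayley graph with respect to any generating set of minimum size has a Hamilton cycle. If $P$ is a $p$-group with $p\geq p_0$ and $A$ is abelian of odd order, then every connected graph with at least three vertices on which $P\times A$ acts vertex-transitively has a Hamilton cycle. The nilpotency class, the valency and the number of prime divisors are unrestricted. The main new ingredient is a dichotomy: either a sieve produces a cycle that lifts, or some quotient is so close to cyclic that a cycle can be built in it directly.

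\textit{Key words:} Hamilton cycle; Cayley graph; vertex-transitive graph; nilpotent group; sieve.

\textit{MSC2020:} 05C45, 05C25, 20D15.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Groups and graphs are finite throughout. For a subset $S$ of a group $G$, the \emph{Cayley graph} $\Cay(G,S)$ has vertex set $G$ and edges $\{g,gs\}$ for $g\in G$ and $s\in S\setminus\{1\}$. The \emph{Cayley digraph} has the arcs $(g,gs)$ instead. The following question goes back to Lov\'asz's problem~\cite{Lovasz} on Hamilton paths in vertex-transitive graphs.

\begin{question}\label{que:main}
Is every connected Cayley graph of order at least $3$ Hamiltonian?
\end{question}

The answer is known to be positive for large Cayley graphs of order $n$ and valency at least $n^{1-c}$~\cite{BDMP}. Among classes of groups, it is positive for abelian groups~\cite{CQ}, for groups whose commutator subgroup is a cyclic $p$-group~\cite{KW}, and, by work of Chen, Ou, Qin, Xia and Yuan~\cite{COQXY}, for generalized dihedral groups. These groups are all metabelian. The principal result beyond them is Witte's theorem~\cite{Witte} of 1986, which covers all $p$-groups. Maghsoudi, Maru\v{s}i\v{c} and Miraftab~\cite{MMM} recently extended it to vertex-transitive graphs of prime-power order.

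Nilpotent groups are the natural common generalization of abelian groups and $p$-groups. Ghaderpour and Morris~\cite{GM} answered Question~\ref{que:main} for those with a cyclic commutator subgroup. Morris~\cite{Morris} found Hamilton \emph{paths} in two further cases: valency at most $4$, and groups $P\times A$ with $P$ a $p$-group and $A$ abelian. Witte's method does not close these paths. It ends in a Cayley digraph on $\Z_n$ with two consecutive generators, which need not be Hamiltonian unless $n$ is a prime power. Hamilton paths in such digraphs are also at the centre of~\cite{COQXY}.

We overcome this obstacle when the primes involved are large. Below, $p_0$ is an absolute constant.

\begin{theorem}\label{thm:minimum}
Let $G$ be a nontrivial nilpotent group whose order has no prime divisor less than $p_0$. Then $\Cay(G,S)$ has a Hamilton cycle for every generating set $S$ of minimum size. In particular, every connected Cayley graph of valency at most $4$ on $G$ has a Hamilton cycle.
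\end{theorem}

\begin{theorem}\label{thm:transitive}
Let $P$ be a $p$-group with $p\geq p_0$, and let $A$ be an abelian group of odd order. Every connected graph of order at least $3$ on which $P\times A$ acts vertex-transitively has a Hamilton cycle.
\end{theorem}

We derive both theorems from the following criterion.

\begin{theorem}\label{thm:criterion}
Let $G=\langle S\rangle$ be a nilpotent group of odd order such that no prime less than $p_0$ divides $|G'|$. Suppose that there are a prime $p\geq p_0$ and a nonempty subset $T\subseteq S$ such that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $T$ maps bijectively onto a basis of $G/G'G^p$, and
\item the quotient of $G$ by the normal closure of $TT^{-1}$ is abelian.
\end{enumerate}
Then $\Cay(G,S)$ has a Hamilton cycle.
\end{theorem}

Most generating sets of any size satisfy this criterion.

\begin{corollary}\label{cor:random}
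Let $G$ be a nilpotent group whose order has least prime divisor $p_1\geq p_0$. If $G$ can be generated by $d$ elements, then the proportion of generating $d$-tuples with a non-Hamiltonian Cayley graph is $O(1/p_1)$, uniformly in $G$ and $d$.
\end{corollary}

These results fall short of answering Question~\ref{que:main} for all nilpotent groups. Small primes are excluded, and we do not compute $p_0$. Also, when two or more Sylow subgroups are nonabelian, some generating sets contain no suitable subset $T$.

Lemmas~\ref{lem:series} and~\ref{lem:descent} adapt Witte's argument~\cite{Witte}, as presented in~\cite{Morris}. Lifting by voltages is the Factor Group Lemma (see~\cite{WG}), and the sieve we use is Brun's. The passage from Cayley graphs to vertex-transitive graphs follows~\cite{MMM}. The new arguments are in Section~\ref{sec:eliminate}, which removes the elements of $T$ one at a time, and in Section~\ref{sec:cyclic}, which handles the quotients where that procedure fails.

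\section{Preliminaries}\label{sec:prelim}

Write $\omega(n)$ for the number of prime divisors of $n$, and put $\xi(k)=\exp(k^{1/4})$. We fix a sufficiently large constant $k_0$, and then $p_0\geq\max\{10^4,4\xi(2k_0)^4\}$.

\begin{lemma}\label{lem:sieve}
Let $k\geq k_0$, let $m$ be odd and squarefree with $\omega(m)\leq k$, and let $w\in\Z_m$. The following statements hold:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $u_1,\dots,u_\ell$ are units of $\Z_m$ and $\ell\geq\xi(k)$, then $w+\sum_{i\in I}u_i$ is a unit for some $I\subseteq\{1,\dots,\ell\}$.
\item Let $R_1,\dots,R_n\geq100$ be integers coprime to $m$, and put $P_t=R_1\cdots R_t$. If $P_n\geq\xi(k)$, then there are integers $2\leq\delta_t\leq R_{t+1}-2$ such that $y=w+\sum_{t=0}^{n-1}\delta_tP_t$ and $y+1$ are both units.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $I$, or the digits $\delta_t$, uniformly at random, and call the resulting sum $Y$. Put $D=\exp(3\log^2k)$. We first prove two estimates.
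\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $|\mathbb E\,e^{2\pi iaY/d}|\leq D^{-3}$ whenever $d\mid m$, $1<d\leq D$ and $\gcd(a,d)=1$.
\item For a prime $q>D$ dividing $m$, each residue of $Y$ modulo $q$ has probability at most $k^{-2}$.
\end{enumerate}

In case (a), the expression in (i) is at most $\cos(\pi/D)^\ell\leq D^{-3}$. By Fourier inversion and H\"older's inequality, the probability in (ii) is at most
\[
\frac1q\sum_{a=0}^{q-1}|\cos(\pi a/q)|^\ell\leq\frac1q+O(\ell^{-1/2})\leq k^{-2}.
\]

In case (b), let $\theta_t\geq1/D$ be the distance from $aP_t/d$ to the nearest integer. The expression in (i) is a product of factors
\[
f_t\leq\min\Big\{1,\frac1{(R_{t+1}-3)\sin\pi\theta_t}\Big\}.
\]
Thus $f_t\leq D/R_{t+1}$ always, and $f_t\leq0.7$ if $\theta_t\geq1/(2R_{t+1})$. If $\theta_t<1/(2R_{t+1})$, then $\theta_{t+1}=R_{t+1}\theta_t$. Hence any run of consecutive radices with product at least $D$ contributes a factor at most $0.7$. Cut the sequence of radices greedily into shortest such runs, leaving a remainder with product less than $D$. Consider a run with product $Q$ and last radix $R$. If $R<D^2$, then $Q<D^3$. Otherwise $Q<R^{3/2}$, and the run contributes at most $D/R\leq Q^{-1/3}$. In both cases it contributes at most $\exp(-\log Q/(10\log D))$. Since $P_n\geq\xi(k)$, this proves (i).

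For (ii), let $t$ be least with $P_{t+1}\geq D$, and condition on the digits after $\delta_t$. The sum $\sum_{u\leq t}\delta_uP_u$ is uniform on a subset of $[0,P_{t+1})$ of density $\prod_{u\leq t}(1-3/R_{u+1})\geq D^{-1/2}$. A residue class modulo $q$ has at most $2P_{t+1}/D$ elements in this interval. So its probability is at most $2D^{-1/2}\leq k^{-2}$.

Now let $\mathcal Q$ be the set of primes $q\leq k^2$ dividing $m$, and let $u$ be odd with $\log k<u\leq\log k+2$. A product $d$ of at most $u$ distinct primes of $\mathcal Q$ is at most $D$. By (i), it divides $Y(Y+1)$ with probability $2^{\omega(d)}/d+O(D^{-2})$. By the Bonferroni inequalities, the probability that no prime of $\mathcal Q$ divides $Y(Y+1)$ is at least
\[
\prod_{q\in\mathcal Q}\Big(1-\frac2q\Big)-\frac1{(u+1)!}\Big(\sum_{q\in\mathcal Q}\frac2q\Big)^{u+1}-O(D^{-1}).
\]
By Mertens' estimates, this is at least $c(\log k)^{-2}-O(1/k)$ for an absolute constant $c>0$. By (i) and (ii), each other prime divisor of $m$ divides $Y(Y+1)$ with probability $O(k^{-2})$. Hence $Y$ and $Y+1$ are both units with positive probability.
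\end{proof}

\begin{theorem}[Witte~\cite{Witte}]\label{thm:witte}
Every connected Cayley digraph on a nontrivial group of prime-power order has a directed Hamilton cycle.
\end{theorem}

\begin{lemma}\label{lem:series}
Let $Q$ be a group of prime-power order, generated by a conjugation-invariant family $\mathcal F$ of subgroups. Let $U$ be generated by some members of $\mathcal F$. Then there is a series $U=U_0\lhd U_1\lhd\dots\lhd U_n=Q$ with $U_t=U_{t-1}F_t\neq U_{t-1}$ and $F_t\in\mathcal F$.
\end{lemma}

\begin{proof}
It suffices to find, when $U\neq Q$, a member of $\mathcal F$ that normalizes $U$ and is not contained in $U$. This is clear if $U$ is normal. Otherwise choose $g\notin N_Q(U)$ normalizing $N_Q(U)$. Then $gUg^{-1}$ is different from $U$, lies in $N_Q(U)$, and is generated by members of $\mathcal F$. One of these members is as required.
\end{proof}

Let $G=\langle S\rangle$ be a nontrivial nilpotent group of odd order. For a prime $q$, the $q$-component of an element $x$ or a subgroup $K$ is written $x_q$ or $K_q$, and the complementary component is written $x_{q'}$ or $K_{q'}$. A \emph{product set} is a set $\A=\prod_q\A_q$ with $\varnothing\neq\A_q\subseteq G_q$.

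For $K\leq G$, a \emph{$K$-tour} is a permutation $\sigma$ of $G$ that sends each vertex of $\Cay(G,S)$ to a neighbour, commutes with left multiplication by $K$, and induces a single cycle on the cosets $Kg$. Its cycles have odd length. We say that $\sigma$ \emph{contains} the edges $\{g,\sigma(g)\}$. A $1$-tour is an oriented Hamilton cycle, and for $K\unlhd G$ a Hamilton cycle of $\Cay(G/K,S)$ lifts to a $K$-tour.

Write $\sigma^{|G:K|}(g)=w_gg$. The elements $w_g\in K$ are all conjugate in $K$, so they have a common image in each abelian quotient $K/U$. This image is the \emph{voltage} of $\sigma$. The permutation $\sigma$ is a $U$-tour if and only if the voltage generates $K/U$. In that case, regarding $\sigma$ as a $U$-tour replaces $w_g$ by $w_g^{|K:U|}$.

\begin{construction}\label{con:replace}
Suppose that a $K$-tour $\sigma$ contains $\{x,xs\}$, where $s,t\in S$ and $c=xts^{-1}x^{-1}\in K$. For every $g\in K$, replace $\{gx,gxs\}$ by $\{gx,gxt\}$, keeping the direction. Since $xt=cxs$, the result is a $K$-tour inducing the same permutation of the cosets of $K$. The voltage is multiplied by $c$ if $\sigma(x)=xs$, and by $c^{-1}$ otherwise.
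\end{construction}

\begin{hypothesis}\label{hyp:main}
Let $G$, $S$, $p$ and $T=\{s_1,\dots,s_d\}$ be as in Theorem~\ref{thm:criterion}. For $1\leq j\leq d$ and $x\in G$, put
\[
h_j=s_js_1^{-1},\qquad F^j_x=x\langle h_1,\dots,h_j\rangle x^{-1},\qquad M_j=\langle F^j_x\mid x\in G\rangle.
\]
\end{hypothesis}

Thus $M_1=1$, the group $G/M_d$ is abelian, and $p$ divides $|G:M_d|$.

\begin{lemma}\label{lem:descent}
Under Hypothesis~\ref{hyp:main}, let $\sigma$ be a $K$-tour. Let $\mathcal B=K\mathcal B$ be a set of vertices $x$ such that $F^j_x\leq K$ and $\sigma$ contains $\{x,xs_1\}$. Suppose that the groups $(F^j_x)_q$ with $x\in\mathcal B$ generate $K_q$. Let $U_q$ be generated by some of them, and put $U=U_q\times K_{q'}$. Then there is a $U$-tour that differs from $\sigma$ only by the replacement of edges $\{x,xs_1\}$ with $x\in\mathcal B$ and $F^j_x\not\leq U$.
\end{lemma}

\begin{proof}
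Take a series from $U_q$ to $K_q$ as in Lemma~\ref{lem:series}, and multiply its terms by $K_{q'}$. We work down the series. Let $V\lhd V^+=VF^j_x$ be consecutive terms, and let $\sigma$ now be a $V^+$-tour containing $\{x,xs_1\}$. By inverting $\sigma$ during this step if necessary, we may assume that $\sigma(x)=xs_1$.

Write $\sigma^{|G:V^+|}(x)=wx$ and $c_i=xh_ix^{-1}$. For $u\in V^+$, if we leave $ux$ along $s_i$ and then follow $\sigma$, we first return to $V^+x$ at $uc_iwx$. As $c_1=1$, the elements $c_1w,\dots,c_jw$ generate the $q$-group $V^+/V$. Theorem~\ref{thm:witte} gives a directed Hamilton cycle in the corresponding Cayley digraph. If it leaves $Vu$ along $c_iw$, redefine $\sigma(ux)=uxs_i$. The result is a $V$-tour.

Every $y\in V^+x$ has $F^j_y\not\leq V$, since $V$ is normal in $V^+$. So the edges needed at later steps are unchanged.
\end{proof}

Under Hypothesis~\ref{hyp:main}, a \emph{$j$-state} consists of a subgroup $K$, a $K$-tour $\sigma$ and a product set $\A=K\A$ such that $\sigma$ contains $\{x,xs_1\}$ for all $x\in\A$, and
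\begin{equation}\label{eq:state}
K=\langle F^j_x\mid x\in\A\rangle,\qquad \frac{|\A|}{|K|}\geq|G:K|^{1/2},\qquad\frac{|\A_p|}{|K_p|}\geq p^{1/2}.
\end{equation}
In a $1$-state we have $K=1$, so $\sigma$ is a Hamilton cycle.

For $2\leq j\leq d$, let $L_j$ be the index of $\langle h_j\rangle$ in $G/M_{j-1}$. Let $\nu_j$ be the number of primes that divide $|G/M_{j-1}|$ but not $L_j$. We call $j$ \emph{exceptional} if
\[
\nu_j\geq k_0\qquad\text{and}\qquad L_j\leq\exp(3\sqrt{\nu_j}).
\]

\section{Eliminating a generator}\label{sec:eliminate}

This section is devoted to the following proposition.

\begin{proposition}\label{prop:eliminate}
Under Hypothesis~\ref{hyp:main}, suppose that $j\geq2$ is not exceptional. If there is a $j$-state, then there is a $(j-1)$-state.
\end{proposition}

Subsection~\ref{subsec:switches} gives two ways of lifting a tour, one for each part of Lemma~\ref{lem:sieve}. Subsection~\ref{subsec:supply} shows that one of them applies.

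\subsection{Lifting with switches}\label{subsec:switches}

A \emph{system of switches} for a $K$-tour is a set on which $K$ acts freely, together with \emph{labels} $c(\alpha)\in K$ satisfying $c(g\alpha)=gc(\alpha)g^{-1}$. Each switch is a piece of the tour with two settings, and to \emph{toggle} it is to change its setting. We require the following property of the given tour and of all tours obtained from it by these operations, using a decreasing sequence of subgroups $U\leq K$.
\begin{itemize}[leftmargin=2.2em]
\item[(S)] If the current tour is a $U$-tour and $c(\alpha)\in U$, then toggling the whole orbit $U\alpha$ gives a $U$-tour. The voltage is multiplied by $c(\alpha)^\lambda$, where $\lambda\in\{\pm1,\pm2\}$ depends only on $\alpha$ and its setting.
\end{itemize}

For example, let $\A=K\A$ be a set of vertices $x$ such that the tour contains $\{x,xs_1\}$ and $xh_jx^{-1}\in K$. Regard $x\in\A$ as a switch with label $xh_jx^{-1}$ and settings $\{x,xs_1\}$ and $\{x,xs_j\}$. By Construction~\ref{con:replace}, property (S) holds with $\lambda=\pm1$. We call these \emph{edge switches}. Another kind appears in Section~\ref{sec:cyclic}.

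\begin{lemma}\label{lem:many}
Consider a system of switches for a $K$-tour, and let $M\unlhd K$. Suppose that the labels form a product set and generate $K$ modulo $M$. Let $c_0$ be a label, put $H=\langle c_0\rangle M$, and let $k\geq\max\{k_0,\omega(|H:M|)\}$. The following statements hold:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $U_q\in\{H_q,K_q\}$ for every prime $q$ and $U=\prod_qU_q$, then a $U$-tour can be obtained by toggling switches with labels outside $U$.
\item If at least $\xi(k)$ orbits of $H$ consist of switches whose labels generate $H$ modulo $M$, then an $M$-tour can be obtained by toggling switches.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We treat the primes one at a time. Apply Lemma~\ref{lem:series} in $K_q/M_q$ to the cyclic subgroups generated by the $q$-components of the labels. Each factor of the resulting series from $H_q$ to $K_q$ is a cyclic $q$-group generated by such a component. Since the labels form a product set, this component belongs to a label $c$ with $c_{q'}=(c_0)_{q'}\in H$. So (S) applies to a switch with label $c$. Of the two voltages $v$ and $vc^\lambda$, at least one generates the factor, as $q$ is odd. Hence we can descend the series.

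(b) Take an $H$-tour from (a). Identify the Frattini quotient of the cyclic group $H/M$ with $\Z_m$. Toggling one of the given orbits adds a unit to the voltage. By Lemma~\ref{lem:sieve}(a), we can make the voltage a unit.
\end{proof}

When there are few switches at the last step, we use those at the earlier steps as digits.

\begin{lemma}\label{lem:digits}
In the situation of Lemma~\ref{lem:many}, suppose that the system consists of the edge switches of a product set $\A$. If $|K_r:H_r|\geq\xi(k)$ for some prime $r\geq100$, then an $M$-tour can be obtained by toggling switches.
\end{lemma}

\begin{proof}
Let $x_0\in\A$ have label $c_0$. By Lemma~\ref{lem:many}(a), we obtain a tour for $K_r\times H_{r'}$. From now on we consider only the switches $x\in\A$ with $x_{r'}\in H_{r'}(x_0)_{r'}$. None of them has been toggled, and the $r'$-components of their labels are all equal modulo $M$. Lemma~\ref{lem:series} gives a series
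\[
H=U_0\lhd U_1\lhd\dots\lhd U_n=K_r\times H_{r'},
\]
in which each $U_t$ is generated by $U_{t-1}$ and one of these labels. Put $R_t=|U_t:U_{t-1}|$, which is a power of $r$.

Let $\lambda_0=\pm1$ be the exponent in (S) for $x_0$ in its initial setting. Call $\lambda/\lambda_0$ the \emph{sign} of a toggle with exponent $\lambda$. Identify the Frattini quotient of $H_{r'}/M_{r'}$ with $\Z_m$ so that each toggle adds its sign to the voltage in $\Z_m$. Passing from $U_t$ to $U_{t-1}$ multiplies this voltage by $R_t$.

For $t<n$, the set $U_{t+1}x_0$ splits into the \emph{base orbit} $U_tx_0$ and $R_{t+1}-1$ further $U_t$-orbits, called the \emph{siblings}. Their labels lie in $U_t$. We will never toggle a base orbit, nor $U_nx_0$. So on reaching $U_t$ we find the siblings in their initial setting and directed like $x_0$. Each of them has sign $+1$.

First obtain a $U_{n-1}$-tour by toggling at most one orbit, with label outside $U_{n-1}$. We claim that, for $1\leq t<n$ and any integer $2\leq\delta\leq R_{t+1}-2$, the current $U_t$-tour can be made a $U_{t-1}$-tour by toggling non-base orbits whose signs sum to $\delta$.

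Let $\psi\colon U_t\to\Z_r$ be surjective and trivial on $U_{t-1}$, and call $\psi(c(x))$ the \emph{value} of the orbit $U_tx$. We need $\psi$ to be nonzero on the voltage. It suffices to find two choices of toggles, each with sign sum $\delta$, that have different effects under $\psi$. If the siblings do not all have the same value, then two sets of $\delta$ siblings will do. So suppose that they all have value $v$.

There is then a non-base orbit with label in $U_t$ and value different from $v$. For $v=0$, take a label generating $U_t/U_{t-1}$. For $v\neq0$, suppose that there is no such orbit. Then every label in $U_{t-1}$ comes from the base orbit, so $U_{t-1}$ is generated by $M$ and conjugates of $c_0$ in $U_t$. Hence the homomorphisms $U_t/M\to\Z_r$ form a space of dimension at most $2$. Now let $u$ and $u'$ run over coset representatives of $U_t$ in $U_{t+1}$. The homomorphism $g\mapsto\psi(ugu^{-1})$ takes $c(u'x_0)$ to $0$ if $uu'\in U_t$, and to $v$ otherwise. This matrix of values has rank at least $R_{t+1}-1>2$, a contradiction.

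Let such an orbit have sign $\kappa$. Toggling $\delta$ siblings, or toggling this orbit and $\delta-\kappa$ siblings, gives two choices with different effects. This proves the claim.

Apply the claim with $\delta=\delta_t$ for $t=n-1,\dots,1$. Then toggle $\delta_0$ or $\delta_0+1$ siblings of $U_0x_0$. The voltage in $\Z_m$ becomes $y$ or $y+1$, where $y=w+\sum_{t=0}^{n-1}\delta_tR_1\cdots R_t$ and $w$ does not depend on the $\delta_t$. By Lemma~\ref{lem:sieve}(b), we can choose the $\delta_t$ in advance so that $y$ and $y+1$ are units. The labels of the last siblings generate $H/M$, because $U_1$ normalizes $H$. So at least one of the two final choices also generates $H_r/M_r$. That choice is an $M$-tour.
\end{proof}

\subsection{Keeping a supply of switches}\label{subsec:supply}

\begin{proof}[\rm\textbf{Proof of Proposition~\ref{prop:eliminate}}]
Choose a $j$-state $(K,\sigma,\A)$ with $|K|$ as small as possible. Call the cosets of $K_p$ in $\A_p$ \emph{positions}, and let $n$ be their number. Let $V=K_p/\Phi(K_p)$. For a position $x$, let $V_x$ and $W_x$ be the images in $V$ of $(F^j_x)_p$ and $(F^{j-1}_x)_p$. Then $\dim V_x/W_x\leq1$. Say that a set of positions \emph{spans} if the corresponding spaces $V_x$ span $V$.

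Every set $\mathcal C$ of at least $n/5$ positions spans. Otherwise, the groups $(F^j_x)_p$ with $x\in\bigcup\mathcal C$ generate a proper subgroup $U_p$ of $K_p$. Put $U=U_p\times K_{p'}$. Lemma~\ref{lem:descent} gives a $U$-tour, and we replace $\A_p$ by $\bigcup\mathcal C$. This multiplies both ratios in~\eqref{eq:state} by at least $|K:U|/5\geq|K:U|^{1/2}$. We obtain a $j$-state with a smaller group, a contradiction.

In particular, there is a spanning set of $t\leq n/4$ positions. The sum of its spaces $W_x$ has codimension at most $t$ in $V$. We can therefore enlarge it to a set of $\lfloor n/2\rfloor$ positions whose spaces $W_x$ have the same sum as those of all positions. Let $\A^-$ be the product set obtained by restricting $\A_p$ to these positions. Put
\[
\A^+=\A\setminus\A^-,\qquad M=\langle F^{j-1}_x\mid x\in\A^-\rangle\unlhd K.
\]
The labels $xh_jx^{-1}$ with $x\in\A^+$ generate $K$ modulo $M$. For the $p$-component, this holds because the positions of $\A^+$ span. For $q\neq p$, it holds because $\A^+_q=\A^-_q=\A_q$.

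Since $T$ is independent modulo $G'G^p$ and $M\leq M_{j-1}$, the $p$-component of a label does not lie in $M$. So $|K:M|\geq p$. If toggling edge switches in $\A^+$ yields an $M$-tour, then this tour and $\A^-$ form a $(j-1)$-state. Indeed, the first ratio in~\eqref{eq:state} is multiplied by at least $|K:M|/3$, and the second by at least $p/3$. It remains to find such an $M$-tour.

Put $n_q=|\A^+_q|/|K_q|$. Assign to each $x\in\A^+_q$ the cyclic subgroup of $K_q/M_q$ generated by $(xh_jx^{-1})_q$. At least a proportion $1-1/q$ of the elements of a cyclic $q$-group generate it. So the orders of all cyclic subgroups of $K_q/M_q$ sum to at most $|K_q:M_q|/(1-1/q)$. By averaging, some cyclic subgroup $H_q/M_q$ is assigned to $\ell_q|H_q|$ elements, where $\ell_q\geq(1-1/q)n_q$.

These elements form a union of cosets of $N_{K_q}(H_q)$. Thus $\ell_q$ is an integer, and $\ell_q\geq q$ if $H_q\neq K_q$. As $q\geq3$, we also have $\ell_q\geq n_q^{1/2}$. Put $H=\prod_qH_q$ and $\ell=\prod_q\ell_q$. Then $H=\langle c_0\rangle M$ for a label $c_0$, and exactly $\ell$ orbits of $H$ on $\A^+$ have labels generating $H/M$.

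Let $k=\max\{2k_0,\omega(|H:M|)\}$ and $\xi=\xi(k)$. If $\ell\geq\xi$, then Lemma~\ref{lem:many}(b) gives an $M$-tour. If $|K_r:H_r|\geq\xi$ for some prime $r$, then the labels have different $r$-components. So $G_r$ is nonabelian, $r\geq p_0$, and Lemma~\ref{lem:digits} gives an $M$-tour.

Suppose that neither case occurs. Since $\ell\geq(p^{1/2}/2)^{1/2}\geq\xi(2k_0)$, we have $k=\omega(|H:M|)>2k_0$. From $|\A|/|K|\leq2\ell^2$ we get $|G:K|\leq4\xi^4$. At most $\log_2\xi$ primes divide $|K:H|$, and each contributes a factor less than $\xi$. Hence
\[
|G:H|\leq4\xi^{4+\log_2\xi}\leq\exp(2\sqrt k).
\]
So at least $k/2$ primes $q$ divide $|H:M|$ but not $|G:H|$. For each of them $K_q=G_q$ and $q\neq p$, whence $\A^-_q=G_q$ and $M_q=(M_{j-1})_q$. Thus $q$ divides $|G/M_{j-1}|$. Moreover $L_j$ divides $|G:H|$, since the image of $H$ in $G/M_{j-1}$ is conjugate to $\langle h_j\rangle$. It follows that $\nu_j\geq k/2\geq k_0$ and $L_j\leq\exp(3\sqrt{\nu_j})$. So $j$ is exceptional, contrary to our assumption.
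\end{proof}

\section{Nearly cyclic quotients}\label{sec:cyclic}

At an exceptional index we discard the tour found so far and start again.

\begin{proposition}\label{prop:exceptional}
Under Hypothesis~\ref{hyp:main}, if $j$ is exceptional, then there is a $(j-1)$-state.
\end{proposition}

Throughout this section, let $\Gamma=G/M_{j-1}$, $L=L_j$ and $\nu=\nu_j$. We use the same letter for an element and its images in quotient groups.

\subsection{Rows and walls}\label{subsec:walls}

Put $e=L^2$. Then $g^e$ is central for every $g\in\Gamma$. To see this, let $\lambda$ be the $q$-part of $L$. The cyclic subgroup $\langle h_j\rangle_q$ is subnormal of index $\lambda$ in $\Gamma_q$, so it contains all $\lambda$th powers in $\Gamma_q$. These powers therefore generate a cyclic normal subgroup $C$. Each element of $\Gamma_q$ induces an automorphism of $C$ of order dividing $\lambda$. As $q$ is odd, such an automorphism fixes $C^\lambda$ pointwise. This proves the assertion, and it follows that $|\Gamma:Z(\Gamma)|\leq L^3$.

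There are $\nu$ nontrivial Sylow subgroups of $\Gamma$ generated by components of $h_j$. Each is generated by a component of $s_1$ or of $s_j$. Write $\{s_1,s_j\}=\{a,b\}$, where $a$ generates at least $\nu/2$ of them. Among the corresponding primes, choose disjoint sets $\pi_1,\pi_2$ of size $\lfloor\nu/4\rfloor$, with products $\rho_1\leq\rho_2$. The elements $a$ and $b$ are independent modulo $\Gamma'\Gamma^p$, so $p\mid L$. There are homomorphisms
\[
\psi\colon\Gamma\to\Z_p,\quad\chi_i\colon\Gamma\to\Z_{\rho_i}\qquad\text{with}\qquad\psi(a)=0,\quad\psi(b)=1,\quad\chi_i(a)=1.
\]

Let $S_1\subseteq S$ be minimal subject to containing $a,b$ and generating $\Gamma$. Then $|S_1|\leq2+\log_2L$. Let $\Delta$ be the normal closure in $\Gamma$ of the commutators $asa^{-1}s^{-1}$ with $s\in S_1$. Then $\Delta\leq\Phi(\Gamma)$, every prime divisor of $|\Delta|$ divides $L$, and $a$ is central in $\Gamma/\Delta$. Let $N$ be the order of $a$ in $\Gamma/\Delta$, and put $\mu=\lceil\xi(\nu)\rceil$. Our counting below uses only that
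\begin{equation}\label{eq:room}
N\geq\rho_1\geq2^{\nu/4-1},\qquad\text{whereas}\qquad L,\ e,\ |S_1|,\ \mu\leq\exp(O(\sqrt\nu)).
\end{equation}

We work first in $\Cay(\Gamma/\Delta,S_1)$. Call the cosets of $\langle a\rangle$ \emph{rows} and the cosets of $\langle a,b\rangle$ \emph{rings}. Each row is a cycle of length $N$, and we refer to the direction of $a$ as rightwards. A ring consists of $t$ rows $B,Bb,\dots,Bb^{t-1}$, where $t$ is an odd multiple of $p$. A pair $(B,Bb)$ is a \emph{ladder}.

A \emph{cut of width $n$ at $x\in B$} in this ladder deletes the edges and interior vertices of the two paths $x,xa,\dots,xa^n$ and $xb,xba,\dots,xba^n$. It adds the \emph{left rung} $\{x,xb\}$ and the \emph{right rung} $\{xa^n,xba^n\}$. When $n\geq3$, the deleted vertices are covered by a cycle made of two paths of length $n-2$ and two $b$-edges. We call it the \emph{loop} of the cut.

A \emph{wall} in a ring is a choice of $2^\kappa$ cuts in each of its ladders, for some $\kappa\geq1$, such that on each row the cuts are vertex-disjoint and come alternately from the two ladders containing that row.

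\begin{lemma}\label{lem:wall}
After the cuts of a wall are made, the remaining row edges and the rungs form a single cycle. When this cycle is oriented, its direction along any row reverses at each cut.
\end{lemma}

\begin{proof}
Direct every rung from $B$ to $Bb$. A right rung entering a row is joined, by an arc running rightwards, to the left rung of the next cut on that row. A left rung entering the row is joined, by an arc running leftwards, to the right rung of the previous cut. This proves the statement on directions.

The resulting map from the rungs of one ladder to those of the next preserves their cyclic order and interchanges left and right. Since $t$ is odd, the composite of these maps round the ring is a rotation of $2^{\kappa+1}$ rungs by an odd number of places. Such a rotation is a single cycle.
\end{proof}

Choose $\kappa$ so that the real number $\Pi=N/2^\kappa$ lies in $[100e,200e)$. Write $b^t=a^\beta$ in $\Gamma/\Delta$. Choose a real $\tau$ with $t\tau+\beta\in\Pi\Z$ and $|\tau-\Pi/2|\leq\Pi/(2t)$. In each ring fix a vertex $x_0$, and place cuts of width $1$ at the vertices $x_0b^ia^{\lfloor i\tau+n\Pi\rfloor}$ for $i,n\in\Z$. The choice of $\tau$ makes this pattern consistent round the ring. We call it the \emph{standard wall}. Consecutive cuts on a row are between $0.49\Pi$ and $0.51\Pi$ apart.

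\subsection{A Hamilton cycle through prescribed edges}\label{subsec:marks}

Put $W=\lceil5\Pi\rceil$. For $i\in\Z_p$, let $i'$ and $i''$ be its representatives in $[0,p)$ and in $(-p/2,p/2)$. Let $E_i$ be the set of $x\in\Gamma$ with
\[
\psi(x)=i,\qquad\chi_1(x)=i''(\chi_1(b)+W),\qquad\chi_2(x)=i'(\chi_2(b)+W),
\]
except that we omit the third condition for $i=0$ and the second for $i=10$. The elements of $E=\bigcup_iE_i$ are called \emph{marks}. The set $E$ is a union of cosets of $\Delta$, and each row contains at most $N/\rho_1$ marks.

The marks are far apart:
\begin{equation}\label{eq:apart}
x,\ xb^ma^n\in E,\quad|m|\leq3,\quad|n|\leq4\Pi\quad\Longrightarrow\quad m=n=0.
\end{equation}
Indeed, if $\psi(x)''$ and $(\psi(x)+m)''$ both lie in $[-6,6]$, then the conditions on $\chi_1$ give $n\equiv mW\pmod{\rho_1}$. Otherwise both have absolute value at least $4$, and the conditions on $\chi_2$ give $n\equiv mW\pmod{\rho_2}$. By~\eqref{eq:room}, we have $n=mW$ in either case, so $m=n=0$.

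\begin{lemma}\label{lem:marks}
$\Cay(\Gamma,S_1)$ has a Hamilton cycle containing $\{x,xb\}$ and $\{xa^{-1},x\}$ for every $x\in E$.
\end{lemma}

\begin{proof}
We modify the standard walls in pairwise disjoint \emph{boxes}, join the resulting cycles, and then lift from $\Gamma/\Delta$ to $\Gamma$.

\emph{Step 1: the marks.} The box of a mark $x$ is $\{xb^ma^n\mid-1\leq m\leq2,\ |n|\leq2\Pi\}$. These boxes are disjoint by~\eqref{eq:apart}. In the ladder from $x\langle a\rangle$ to $xb\langle a\rangle$, move the nearest cut to $x$. It travels at most $0.51\Pi$. In each of the two neighbouring ladders, take the next cut in the direction of travel, and move it to distance $\lfloor0.75\Pi\rfloor$ from the original place of the first cut, on the same side. The cuts still alternate on every row, so we still have a wall. It contains $\{x,xb\}$ and $\{xa^{-1},x\}$.

\emph{Step 2: the loops.} For each $s\in S_1\setminus\{a\}$ and each $y$ in a transversal of $Z(\Gamma)$ in $\Gamma$, perform the following operation $\mu$ times. Let $B$ be the row of $y$. The rows $Bb^{-1}$, $B$ and $Bs$ are distinct, by the minimality of $S_1$. Choose $z=ya^{n_0}$ such that the ladder $(Bb^{-1},B)$ has a standard cut at $zb^{-1}$, and such that the box
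\[
\{zb^{-1}a^n,\ za^n,\ zsa^n\mid|n|\leq\Pi\}
\]
misses all earlier boxes. This is possible by~\eqref{eq:room}. There are at least $N/(200e)$ cuts to choose from, only $O(N/\rho_1+L^3|S_1|\mu)$ earlier boxes meet the three rows, and each excludes $O(1)$ choices.

Widen the chosen cut so that on $B$ it runs from $za^{-n_1}$ to $za^{n_2}$, where $0.4\Pi\leq n_1,n_2\leq0.42\Pi$ and $e\mid n_1+n_2-2$. We still have a wall. Let $\Lambda$ be the loop of this cut.

The row $Bs$ meets a cut at $zsa^m$ for some $|m|\leq0.3\Pi$. Choose $m_1<m-1$ and $m_2>m+1$ with $|m_i-m|\leq e+2$ and $e\mid n_0+m_i$. Put $y_i=za^{m_i}$. Then $y_i\in yZ(\Gamma)$, and $\{y_i,y_ia\}$ is an edge of $\Lambda$. By Lemma~\ref{lem:wall}, the cycle in the ring of $Bs$ traverses
\begin{equation}\label{eq:opposite}
\{y_1s,y_1sa\}\quad\text{and}\quad\{y_2s,y_2sa\}
\end{equation}
in opposite directions along the row.

\emph{Step 3: joining the cycles.} If $\{x,xa\}$ and $\{xs,xsa\}$ lie on different cycles, then replacing them by $\{x,xs\}$ and $\{xa,xas\}$ merges the two cycles. Merge the cycles of the rings in this way along a spanning tree of the graph formed by the rings. Each row is involved at most $2|S_1|$ times. So by~\eqref{eq:room} we can use distinct row edges outside all boxes. Each merge preserves or reverses the orientation of an entire cycle, so the edges in~\eqref{eq:opposite} keep opposite directions. Finally, merge each loop $\Lambda$ into the cycle in the same way, with $x=y_1$. This gives a Hamilton cycle of $\Cay(\Gamma/\Delta,S_1)$, and hence a $\Delta$-tour of $\Cay(\Gamma,S_1)$.

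\emph{Step 4: lifting.} Fix a loop, with its data $s,y,y_1,y_2$. Its two long sides have length divisible by $e$, and $a^e$ is central. So it lifts to a \emph{closed} cycle $\Lambda$ in $\Gamma$ through $y_1$ and $y_2$. With $c=yasa^{-1}s^{-1}y^{-1}$, we have $y_ias=cy_isa$ for both $i=1$ and $i=2$. Let $Q_i$ be the path that goes from $y_is$ to $y_i$, round $\Lambda$ to $y_ia$ through all its vertices, and then to $cy_isa$.

For $g\in\Delta$, regard $g\Lambda$ as a switch with label $gcg^{-1}$. Its present setting consists of $gQ_1$ and the edge $\{gy_2s,gy_2sa\}$. Its other setting consists of the edge $\{gy_1s,gy_1sa\}$ and $gQ_2$.

We verify (S), and may assume that $g=1$. Let $c\in U\leq\Delta$. Over the orbit $U\Lambda$, the two settings cover the same vertices, and modulo $U$ they join the same pairs of cosets. So toggling gives a $U$-tour, in which all other pieces keep their directions. Read in the direction of $a$, the first piece loses the factor $c$ and the second gains it. The two pieces are traversed in opposite directions, so the voltage is multiplied by $c^{\pm2}$. Thus (S) holds.

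For fixed $s$, the labels of these switches form the conjugacy class of $asa^{-1}s^{-1}$ in $\Gamma$, which is a product set. Each label occurs in at least $\mu$ different $\Delta$-orbits. Order $S_1\setminus\{a\}$, and let $\Delta_i$ be the normal closure of the first $i$ commutators. We have $\omega(|\Delta|)\leq\log_2L\leq\nu$. So Lemma~\ref{lem:many}(b), with $k=\nu$ and the switches of the $i$th generator, turns a $\Delta_i$-tour into a $\Delta_{i-1}$-tour. We end with a Hamilton cycle. No edge in the box of a mark has changed since Step~1.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Proposition~\ref{prop:exceptional}}]
Lift the cycle of Lemma~\ref{lem:marks} to an $M_{j-1}$-tour of $G$. Let $\widetilde E_i$ be the preimage in $G$ of $E_i$ if $b=s_1$, and of $E_ia^{-1}$ if $a=s_1$. The tour contains $\{x,xs_1\}$ for every $x\in\bigcup_i\widetilde E_i$. For some constants $\gamma_1,\gamma_2$, we have
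\[
\widetilde E_0=\{x\mid\psi(x)=0,\ \chi_1(x)=\gamma_1\},\qquad\widetilde E_{10}=\{x\mid\psi(x)=10,\ \chi_2(x)=\gamma_2\}.
\]
Write $F_x=F_x^{j-1}$. Starting from $K=M_{j-1}$, we apply Lemma~\ref{lem:descent} as follows.
\begin{enumerate}[leftmargin=*]
\item Every element of $G_p$ is the $p$-component of an element of $\bigcup_i\widetilde E_i$. Using this set, reduce $K_p$ to $\langle(F_x)_p\mid\psi(x)\in\{0,10\}\rangle$.
\item For each $q\in\pi_1$ in turn, reduce $K_q$ to $\langle(F_x)_q\mid\chi_1(x)\equiv\gamma_1\pmod q\rangle$. Use the elements $x\in\widetilde E_{10}$ with $\chi_1(x)\equiv\gamma_1$ modulo the primes already treated. Their $q$-components cover $G_q$.
\item Using the elements $x\in\widetilde E_0\cup\widetilde E_{10}$ with $\chi_1(x)=\gamma_1$, reduce $K_p$ to $\langle(F_x)_p\mid\psi(x)=0\rangle$.
\end{enumerate}
At each step, every $x$ used later and every $x\in\widetilde E_0$ has $F_x$ inside the new subgroup. So its edge $\{x,xs_1\}$ is retained.

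We end with a tour for $K=\langle F_x\mid x\in\A\rangle$, where $\A=\widetilde E_0$ is a product set of density $1/(p\rho_1)$ in $G$. Since $p^2\rho_1\rho_2$ divides $|\Gamma|$, we have $|G:K|\geq(p\rho_1)^2$ and $|G_p:K_p|\geq p^2$. Hence~\eqref{eq:state} holds with $j-1$ in place of $j$.
\end{proof}

\section{Proof of main results}\label{sec:main}

Recall that a connected Cayley graph on an abelian group of order at least $3$ has a Hamilton cycle~\cite{CQ}.

\begin{lemma}\label{lem:start}
Under Hypothesis~\ref{hyp:main}, there is a $d$-state.
\end{lemma}

\begin{proof}
Consider the cosets of $\langle s_1\rangle$ in the abelian group $G/M_d$. Each is a cycle of $s_1$-edges. If there is only one, then it lifts to an $M_d$-tour, and we take $K=M_d$ and $\A=G$.

Otherwise list them as $B_1,\dots,B_m$, where $m\geq3$ and $B_{i+1}=B_it_i$ with $t_i\in S\cup S^{-1}$. Let $\phi\colon G\to\Z_p$ be the homomorphism with $\phi(T)=\{1\}$, and put $I=\{0,\dots,\lfloor2p/3\rfloor\}$. For each $i<m$, choose $x_i\in B_i$ with $\phi(x_i),\phi(x_it_i)\in I$. There are at least $p/4$ possible values of $\phi(x_i)$. So we can arrange that $\phi(x_i)\neq\phi(x_{i-1}t_{i-1})$ for $1<i<m$, and that $\phi(x_{m-1}t_{m-1})\neq\phi(x_1)$.

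Merge $B_i$ with $B_{i+1}$ by replacing $\{x_i,x_is_1\}$ and $\{x_it_i,x_it_is_1\}$ with two $t_i$-edges. The result is a Hamilton cycle in the quotient. It lifts to an $M_d$-tour containing $\{x,xs_1\}$ for all $x$ in the product set $\A=\{x\mid\phi(x)\notin I\}$.

As $T$ maps to a basis, the $p$-component of $s_1$ generates the Sylow $p$-subgroup of $G/M_d$. The cycles $B_1$ and $B_m$ have lost one edge each, at vertices with different $p$-components. So every element of $G_p$ is the $p$-component of a vertex $x$ whose edge $\{x,xs_1\}$ lies in the tour. Lemma~\ref{lem:descent} now gives a tour for $K=\langle F^d_x\mid x\in\A\rangle$ that retains the edges at $\A$. Since $\A$ has density at least $1/4$ and $p$ divides $|G:K|$, condition~\eqref{eq:state} holds.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:criterion}}]
Lemma~\ref{lem:start} gives a $d$-state. For $j=d,\dots,2$, we obtain a $(j-1)$-state from Proposition~\ref{prop:exceptional} if $j$ is exceptional, and from Proposition~\ref{prop:eliminate} otherwise. The tour of the final $1$-state is a Hamilton cycle.
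\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:minimum}}]
The size of $S$ is the largest dimension of a space $G/G'G^p$. For a prime $p$ attaining it, $S$ maps to a basis. The quotient of $G$ by the normal closure of $SS^{-1}$ is cyclic, so Theorem~\ref{thm:criterion} applies with $T=S$.

Since $|G|$ is odd, a connected Cayley graph of valency at most $4$ comes from a generating set of size at most $2$. Either this set has minimum size or $G$ is cyclic. In both cases the graph is Hamiltonian.
\end{proof}

For Theorem~\ref{thm:transitive} we use two further results.

\begin{lemma}[{Zhang~\cite[Lemma~2.3]{Zhang}}]\label{lem:zhang}
Let $P$ be a $p$-group, and let $1<H<P$ with $H\cap Z(P)=1$. There is $w\in Z(H)$ of order $p$ such that $\langle wgw^{-1}g^{-1}\mid g\in P\rangle\cap H=1$.
\end{lemma}

\begin{lemma}[{\cite[Section~2]{MMM}}]\label{lem:layers}
Let $N$ be a $p$-group, with nonempty subsets $S_i$ for $i\in\Z_m$. If the digraph on $N\times\Z_m$ with arcs $(x,i)\to(xs,i+1)$ for $s\in S_i$ is strongly connected, then it has a directed Hamilton cycle.
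\end{lemma}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:transitive}}]
We use induction on the order of the graph $X$. We may assume that $G=P\times A$ acts faithfully and that $p\nmid|A|$. The stabilizer $H$ of a vertex $v$ meets $Z(G)$ trivially, so $H\leq P$.

Suppose first that $H=1$, so that $X\cong\Cay(G,S)$. We may assume that $P\neq1$. Choose $T\subseteq S$ mapping bijectively to a basis of $G/G'G^p$. Modulo the normal closure of $TT^{-1}$, the group $P$ becomes cyclic. Hence Theorem~\ref{thm:criterion} applies.

Now suppose that $H\neq1$. We follow~\cite[Section~3]{MMM}. Take $w$ from Lemma~\ref{lem:zhang}, and put $\partial(g)=wgw^{-1}g^{-1}$. Then $N=\langle\partial(g)\mid g\in G\rangle$ is a nontrivial semiregular normal subgroup contained in $\Phi(P)$. As $NH\neq P$, it has at least $p$ orbits. By induction, the quotient graph has a Hamilton cycle $B_0,\dots,B_{m-1}$.

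Let $Y$ be the digraph formed by the edges of $X$ from $B_i$ to $B_{i+1}$, for $i\in\Z_m$. It has the form described in Lemma~\ref{lem:layers}. Each arc lies in an $N$-invariant spanning union of directed cycles. So each component of $Y$ is strongly connected and meets every $B_i$. Since $w(gv)=\partial(g)gv$, the element $w$ fixes each $B_i$. Hence the $p$-group $J=\langle N,w\rangle$ acts on $Y$.

Let $C$ be the component containing $v$, and let $J_C$ be its stabilizer in $J$. Then $w\in J_C$. If $gv\in C$, then $\partial(g)$ maps $gv$ to $wgv\in C$, so $\partial(g)\in J_C$. Every element of $G$ has the form $ng$ with $n\in N$ and $gv\in C$, and $\partial(ng)\equiv\partial(g)$ modulo $J'$. Thus $J_CJ'=J$, whence $J_C=J$. So $C$ is $N$-invariant, and $Y$ is strongly connected. Lemma~\ref{lem:layers} gives a Hamilton cycle of $X$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Corollary~\ref{cor:random}}]
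Let $r_q$ be the dimension of $V_q=G/G'G^q$, and let $r=r_p$ be the largest of these dimensions. Let $T=\{s_1,\dots,s_r\}$ consist of the first $r$ entries of a uniformly random generating $d$-tuple. In each $V_q$, the tuple is a uniformly random $d$-tuple conditioned on spanning, and spanning has probability at least $1/2$. So $T$ fails to map to a basis of $V_p$ with probability $O(1/p)$.

The space $V_q$ has $O(q^{2(r_q-2)})$ subspaces of codimension $2$. Hence the $r-1$ elements $s_is_1^{-1}$ with $i\geq2$ all lie in one such subspace with probability $O(q^{2(r_q-2)-2(r-1)})=O(q^{-2})$. Summing over $q\geq p_1$ gives $O(1/p_1)$.

If none of these events occurs, then the quotient of $G$ by the normal closure of $TT^{-1}$ is cyclic, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\end{document}
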